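\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Inj}{\mathrm{Inj}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}

\title{Valuative gluing of $t$-structures and relative $n$-motives}
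\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give necessary and sufficient conditions for $t$-structures prescribed at geometric points to glue over all quasi-compact quasi-separated schemes. The criterion does not use the functors $j_*$ and $i^!$. With it we extend Vaish's compactness theorem from $1$-motives to $n$-motives, for every $n\le\infty$, in the form of a reduction to fields. Over a scheme of equal characteristic, the $n$-motivic $t$-structure restricts to compact objects, with exact and conservative realization, if and only if it does so at every point. For $n=\infty$ this also holds in mixed characteristic, and the condition at a point is equivalent to an injectivity statement over the prime field. For $n\ge2$ the conditions over fields remain open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A $t$-structure on a category of sheaves can be assembled from $t$-structures on an open subset and on its complement \cite[\S1.4]{BBD}. Vaish \cite{Va} showed that over a Noetherian scheme one may instead prescribe a $t$-structure at each point. His punctual gluing theorem has two hypotheses. The categories must carry Grothendieck's four functors, in particular $j_*$ and $i^!$. The prescribed $t$-structures must also spread out, which for the positive part is a condition on costalks.

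His main application is that the $t$-structure $t^1_{MM}(S)$ on relative $1$-motives, defined by Pepin Lehalleur \cite{PL1}, restricts to compact objects. Pepin Lehalleur \cite{PL2} then proved that pullbacks and realizations are $t$-exact, for excellent schemes with resolution by alterations. Ruimy \cite{Ru} treated integral coefficients over $\Q$-schemes and Dedekind schemes. These results concern motives of curves. In \cite{Va} the functors $j_*$ and $i^!$ are supplied by the motivic Picard functor $\omega^1$, which preserves compact objects. No such functor is available for motives of relative dimension $\le n$ when $2\le n<\infty$.

\subsection{}
Our first result is a gluing theorem which needs neither $j_*$ nor $i^!$, nor a Noetherian base. It uses descent in their place. Throughout, \emph{scheme} means quasi-compact quasi-separated scheme.

\begin{theorem*}[See \ref{thm:gluing}]
Let $S\mapsto D_S$ be a system of stable categories with continuity, extension by zero, descent and transfers \textup{(\ref{def:formalism})}. Suppose given $t$-structures over the algebraically closed fields, compatible with field extensions. The conditions they impose on geometric stalks define a $t$-structure on every $D_S$ if and only if these conditions spread out and
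\[
\Hom(i_*P,j_!N)=0\qquad\text{for }P\in D^{\le0}(k),\ N\in D^{\ge0}(K)
\]
over every valuation ring of rank one with algebraically closed fraction field $K$ and residue field $k$.
\end{theorem*}

This complements the abstract theorem of \cite{Va}, which also covers perversities and weight structures.

\subsection{}
Let $DA^n(S)$ be the category of rational motives generated by proper $S$-schemes of relative dimension $\le n$, and let $DA^\infty(S)=DA(S)$. It carries a $t$-structure $t^n_{MM}(S)$, generated by the compact objects whose $\ell$-adic stalks lie in degrees $\le0$. For $n=1$ this is the $t$-structure of \cite{PL1} (see \ref{cor:one}). Consider the statement
\begin{quote}
$\MT_n(S)$: the $t$-structure $t^n_{MM}(S)$ restricts to compact objects, and on these the $\ell$-adic stalk functors are $t$-exact and jointly conservative.
\end{quote}
It is expected to hold for all $n$ and $S$; see the introduction of \cite{PL1}. Our main theorem says that the only obstruction lies over fields.

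\begin{theorem*}[See \ref{thm:main} and \ref{cor:all}]
Let $n\in\N\cup\{\infty\}$ and let $S$ be a scheme. If $S$ is defined over a field, or if $n=\infty$, then
\[
\MT_n(S)\iff \MT_n(k(x))\text{ for every }x\in S.
\]
For arbitrary $S$ and $n$, $\MT_n(S)$ holds provided that $\MT_n$ holds for the algebraically closed fields whose characteristic occurs on $S$.
\end{theorem*}

No compatibility between different points is assumed. For $n=1$ the hypothesis over fields is known \cite{Or04}, and we obtain the compactness theorem of \cite{Va} and the exactness theorem of \cite{PL2} over every scheme. The geometric input is that nearby cycles over a non-discrete valuation ring preserve compact $n$-motives (\ref{prop:psi}).

\subsection{}
For $n=\infty$ the closest earlier result is due to Bondarko \cite{Bo}. He constructs the perverse motivic $t$-structure over a large class of Noetherian schemes, assuming that the motivic $t$-structure exists over universal domains. Over a field, Hanamura \cite{Ha} deduces its existence from the standard conjectures, Murre's conjectures and a generalized Beilinson--Soul\'e conjecture. We show that the prime fields suffice, and that the existence of truncations need not be assumed even there.

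\begin{theorem*}[See \ref{thm:prime} and \ref{cor:all}]
For a scheme $S$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\MT_\infty(S)$ holds.
\item $\MT_n(S)$ holds for all $n\le\infty$.
\item Let $k_0$ be the prime field of a point of $S$, and let $M$ be a compact motive over $k_0$ whose geometric $\ell$-adic realization $\omega(M)$ lies in degrees $\ge0$. Then $\Hom(\one,M)\to H^0\omega(M)$ is injective.
\end{enumerate}
\end{theorem*}

Thus compactness of truncations follows from a statement which does not assert the existence of any algebraic cycle. In characteristic $p$, the motivic $t$-structure exists over all $\F_p$-schemes if and only if the conjectures of Beilinson and Parshin hold for smooth projective varieties over $\F_p$ (\ref{cor:charp}). The Tate conjecture, which is assumed in the related work \cite{Ka,MR}, is not needed.

\subsection{}
We do not prove $\MT_n(k)$ for any $n\ge2$. Already for $n=2$ it contains a case of the Beilinson--Soul\'e conjecture which is open for general $k$. So for $n\ge 2$ our results are equivalences and reductions, and unconditional existence is obtained only for $n\le1$. For $2\le n<\infty$ in mixed characteristic, we do not know whether the residue fields of $S$ alone suffice.

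Several ideas are borrowed. The reduction of a $t$-structure to valuation rings of rank one is the method of Hansen and Scholze \cite{HS}. A stalkwise $t$-structure on Nori motives was built from \cite{Va} by Ruimy and Tubach \cite{RT}. Motivic nearby cycles are due to Ayoub \cite{Ay07}, and monoidal versions over non-discrete valuation rings arise from analytic motives \cite{AGV,Sch}. Our algebraic treatment follows the induction on nodal curves of Orgogozo \cite{Or06}. The use of equivariant sheaves to study tensor categories is in the spirit of O'Sullivan \cite{OS}.

\subsection*{Outline}
In \S\ref{sec:t} we prove an existence criterion for $t$-structures on rigid tensor categories. The gluing theorem is in \S\ref{sec:gluing}. In \S\ref{sec:motives} we collect the facts on motivic sheaves that we use. The applications are in \S\ref{sec:applications}: nearby cycles in \S\ref{ss:psi}, the main theorem in \S\ref{ss:base}, and the reduction to prime fields in \S\ref{ss:prime}.

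\section{$t$-structures and tensor structures}\label{sec:t}

\begin{para}
We work with stable $\infty$-categories and use cohomological indexing. The mapping spectrum is $\RHom(M,N)$, so that $H^i\RHom(M,N)=\Hom(M,N[i])$.

Let $D$ be idempotent complete. Let $D^{\le0}$ and $D^{\ge1}$ be full subcategories closed under extensions and summands, with $D^{\le0}[1]\subset D^{\le0}$ and $\Hom(D^{\le0},D^{\ge1})=0$. A \emph{decomposition} of $M$ is a triangle $M^-\to M\to M^+$ with $M^-\in D^{\le0}$ and $M^+\in D^{\ge1}$.
\end{para}

\begin{lemma}\label{lem:dec}
\begin{enumerate}[\upshape(i)]
\item If $M$ has a decomposition, so does every summand of $M$.
\item Let $L\to M\to N$ be a triangle in which $L$ and $N$ have decompositions. If the composite $N^-\to N\to L[1]\to L^+[1]$ vanishes, then $M$ has a decomposition.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Decompositions are functorial \cite[1.1.9]{BBD}. A splitting $M=M_1\oplus M_2$ therefore splits $M^-\to M$ into two maps $M_a^-\to M_a$, whose cones are summands of $M^+$.

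(ii) The map $N^-[-1]\to N[-1]\to L$ lifts to $L^-$. The cone of the lift lies in $D^{\le0}$. It maps to $M$, and the cone of that map is an extension of $N^+$ by $L^+$.
\end{proof}

The next result is used only in \S\ref{ss:prime}.

\begin{theorem}\label{thm:tensor}
Let $T$ be a small, idempotent complete, $\Q$-linear, rigid symmetric monoidal stable category. Let $F$ be a field of characteristic $0$ and $\omega:T\to D^b(F)$ a conservative exact symmetric monoidal functor. Let $\mathcal G$ be a class of objects which contains $\one$, is closed under tensor products and duals, and generates $T$ as a thick subcategory. Assume that for every $M\in\mathcal G$ the complex $\omega(M)$ is concentrated in degree $0$ and
\begin{equation}\label{eq:inj}
\Hom(\one,M[i])\to H^i\omega(M)\quad\text{is injective for all }i\le0 .
\end{equation}
Then the preimages under $\omega$ of $D^{\le0}(F)$ and $D^{\ge0}(F)$ form a $t$-structure on $T$.
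\end{theorem}

\begin{proof}
\emph{The candidate heart.} Let $T^+$ be the closure of $\mathcal G$ under extensions, summands and $[-1]$. It is closed under tensor products. Every $M\in T^+$ has $\omega(M)\in D^{\ge0}(F)$ and satisfies \eqref{eq:inj}. Indeed, these two properties together pass to an extension $M'\to M\to M''$, because $H^i\omega(M')\to H^i\omega(M)$ is injective for $i\le0$.

Put $\mathcal A=\{M\mid M\in T^+,\ M^\vee\in T^+\}$. It contains $\mathcal G$ and is closed under extensions, summands, tensor products and duals. Its objects are realized in degree $0$. For $M,N\in\mathcal A$ we have $M^\vee\otimes N\in T^+$. Hence $\Hom(M,N[i])=0$ for $i<0$, so $\mathcal A$ is an ordinary additive category, and $\omega$ is faithful on it.

It suffices to show that every morphism $f:M\to N$ of $\mathcal A$ admits a triangle
\begin{equation}\label{eq:adm}
K[1]\to \mathrm{Cone}(f)\to C\qquad\text{with }K,C\in\mathcal A .
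\end{equation}
Indeed, by \cite[1.2.4, 1.3.13]{BBD}, $\mathcal A$ is then the heart of a bounded $t$-structure on the triangulated subcategory it generates. That subcategory is idempotent complete \cite{LC}, so it is $T$. The functor $\omega$ is $t$-exact and conservative, so it detects both halves of the $t$-structure.

\emph{The universal matrix.} Choose bases and view $\omega(f)$ as a matrix $y:F^a\to F^b$, of rank $r$ say. Let $G=GL_a\times GL_b$ over $\Q$, with standard representations $W_1$ and $W_2$. Let $Y\subset\Hom(W_1,W_2)$ be the reduced affine variety of maps of rank $\le r$. Let $U\subset Y$ be the open subset where the rank is $r$, so that $y\in U(F)$. Let $\mathcal P$ be the full category of $G$-equivariant bundles on $Y$ which are finite sums of bundles $\mathcal O_Y\otimes W$, with $W$ a tensor product of copies of $W_1,W_2,W_1^\vee,W_2^\vee$. For $P\in\mathcal P$, define $\Phi(P)\in\mathcal A$ by substituting $M$ for $W_1$ and $N$ for $W_2$. Then $\omega\Phi(P)=y^*P$.

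Since $G$ is linearly reductive, the space $(\mathcal O(Y)\otimes W^\vee\otimes W')^G$ of morphisms $\mathcal O_Y\otimes W\to\mathcal O_Y\otimes W'$ is a quotient of
\[
\bigoplus_{m\ge0}\big((W_1\otimes W_2^\vee)^{\otimes m}\otimes W^\vee\otimes W'\big)^G .
\]
By the first fundamental theorem of invariant theory, this sum is spanned by complete contractions. So every morphism $\varphi$ of $\mathcal P$ is built from the universal matrix, symmetries, evaluations and coevaluations by composition, tensor product and $\Q$-linear combination. The same expression in $f$ gives a morphism of $\mathcal A$ with realization $y^*\varphi$. By faithfulness there is only one such morphism. We obtain an additive functor $\Phi:\mathcal P\to\mathcal A$ with $\omega\Phi=y^*$, which sends the universal matrix to $f$.

\emph{Extension to $U$.} By the universal property of $K^b(\mathcal P)$ \cite[\S7.4]{BCKW}, $\Phi$ extends uniquely to an exact functor $K^b(\mathcal P)\to T$. The objects of $\mathcal P$ are compact projective generators of the equivariant quasi-coherent sheaves on $Y$. So the idempotent completion of $K^b(\mathcal P)$ is $\Perf([Y/G])$, and $\Phi$ extends to it. By uniqueness we still have $\omega\Phi\cong y^*$. As $\omega$ is conservative, $\Phi$ kills every perfect complex which is acyclic on $U$.

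The equivariant complexes which are acyclic on $U$ are generated by compact objects, namely the Koszul complex on the $r\times r$ minors tensored with the objects of $\mathcal P$. By the localization theorem \cite[2.1]{Ne}, $\Perf([U/G])$ is the idempotent completion of the quotient of $\Perf([Y/G])$ by the perfect complexes acyclic on $U$. Hence $\Phi$ induces an exact functor
\[
\Phi:\Perf([U/G])\to T .
\]

\emph{Vector bundles go to $\mathcal A$.} Let $E$ be an equivariant vector bundle on $U$. Since $U$ is quasi-affine, $E$ is a quotient of an object of $\mathcal P$. Iterating, we get an exact sequence of bundles
\[
0\to E'\to P_m\to\dots\to P_0\to E\to0
\]
on $U$ with $P_i\in\mathcal P$ and $m\ge\dim U$. Its class lies in $H^{m+1}(U,E^\vee\otimes E')^G=0$. So $E$ is a summand of a bounded complex of objects of $\mathcal P$ in degrees $\le0$, which gives $\Phi(E)^\vee\in T^+$. Applying this to $E^\vee$ and dualizing, $E$ is also a summand of such a complex in degrees $\ge0$, which gives $\Phi(E)\in T^+$. Thus $\Phi(E)\in\mathcal A$.

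On $U$ the kernel and cokernel of the universal matrix are vector bundles. Applying $\Phi$ to the truncation triangle of its cone gives \eqref{eq:adm}.
\end{proof}

\section{Valuative gluing}\label{sec:gluing}

\begin{para}\label{para:adm}
Let $B$ be the spectrum of $\F_p$ or of a subring of $\Q$, and fix $\delta\in\N\cup\{\infty\}$. Transcendence degrees are taken over the prime field. A $B$-scheme is \emph{admissible} if its residue fields have transcendence degree $\le\delta$. For $\delta=\infty$ this is no condition. All schemes in this section are admissible.

Every such scheme $S$ is a cofiltered limit, with affine transition maps, of admissible schemes of finite type over $B$. To see this, take a Noetherian approximation and replace each term by the scheme-theoretic image of $S$. The generic points of that image come from $S$.

A \emph{test ring} is an admissible valuation ring whose fraction field is algebraically closed of finite transcendence degree. It has finite rank, and its localizations and its quotients by prime ideals are again test rings.
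\end{para}

\begin{definition}[Formalism of valuative gluing]\label{def:formalism}
We are given a functor $S\mapsto D_S$, $f\mapsto f^*$, with values in small idempotent complete stable categories, which has the following properties.
\begin{enumerate}[(G1)]
\item (Continuity) It takes cofiltered limits with affine transition maps to colimits.
\item (Extension by zero) Let $j$ be a quasi-compact open immersion and $i$ a complementary closed immersion. Then $j^*$ has a fully faithful left adjoint $j_!$, and $i^*$ has a fully faithful right adjoint $i_*$. We have $j^*i_*=0$, and $j_!j^*M\to M\to i_*i^*M$ is a triangle.
\item (Descent) For $M,N\in D_S$, the functor $X\mapsto\RHom(M_X,N_X)$ on $S$-schemes is a Zariski sheaf. It takes abstract blow-up squares to cartesian squares. It does the same for the square formed by $V$, $V_{\mathfrak p}$, $V/\mathfrak p$ and $k(\mathfrak p)$, where $\mathfrak p$ is a prime ideal of a test ring $V$.
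\item (Transfers) Let $\pi:X'\to X$ be a finite surjective morphism of integral schemes, where $X$ is normal of finite type over $B$ or is the spectrum of a field. Then $\pi^*$ has a right adjoint $\pi_*$, and $M\to\pi_*\pi^*M$ is split injective. In the case of fields, the geometric stalk of $\pi_*M'$ is a finite sum of geometric stalks of $M'$.
\end{enumerate}
By (G2), $D_S=D_{S_{\rm red}}$.
\end{definition}

\begin{definition}[Punctual family]
A \emph{punctual family} consists of a $t$-structure $(D^{\le0}(k),D^{\ge0}(k))$ on $D_k$ for each algebraically closed field $k$, such that all field extensions are $t$-exact. For $x\in S$ let $\bar x$ be the spectrum of an algebraic closure of $k(x)$. Put
\[
D^{\le0}(S)=\{M\mid M_{\bar x}\in D^{\le0}(\bar x)\text{ for all }x\},\qquad
D^{\ge0}(S)=\{M\mid M_{\bar x}\in D^{\ge0}(\bar x)\text{ for all }x\}.
\]
These subcategories are preserved by pullbacks, by $j_!$ and by $i_*$.
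\end{definition}

An extension $k\subset k'$ of algebraically closed fields is conservative, by (G1) and because finitely generated $k$-subalgebras of $k'$ have $k$-points. So it also detects both halves of the $t$-structure.

\begin{theorem}[Valuative gluing]\label{thm:gluing}
For a punctual family, $(D^{\le0}(S),D^{\ge0}(S))$ is a $t$-structure on $D_S$ for every $S$ if and only if the following two conditions hold.
\begin{enumerate}[\upshape(a)]
\item Let $X$ be integral of finite type over $B$, with generic point $\eta$, and let $M\in D_X$. If $M_{\bar\eta}$ lies in $D^{\le0}(\bar\eta)$, then $M_U\in D^{\le0}(U)$ for some dense open $U$. The same holds for $D^{\ge0}$.
\item Let $V$ be a test ring of rank one, with generic point $j:\Spec K\to\Spec V$ and closed point $i:\Spec k\to\Spec V$. Then $\Hom(i_*P,j_!N)=0$ for $P\in D^{\le0}(k)$ and $N\in D^{\ge0}(K)$.
\end{enumerate}
\end{theorem}

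\begin{proof}
Call a scheme $S$ \emph{faithful} if every morphism $f:M\to N$ with $M\in D^{\le0}(S)$, $N\in D^{\ge0}(S)$ and vanishing geometric stalks is zero. On a faithful scheme $\Hom(D^{\le0}(S),D^{\ge1}(S))=0$, because the stalks of such morphisms vanish automatically.

(Necessity) Suppose that we have $t$-structures. If $M_{\bar\eta}\in D^{\le0}(\bar\eta)$, then $\tau^{\ge1}M$ vanishes at $\bar\eta$. By (G1) and (G4) it vanishes at $\eta$, and then on a dense open set. The other half of (a) is similar. Every scheme is faithful: a morphism $f$ as above factors through the image of $H^0(f)$, which has zero stalks and so lies in $D^{\le0}\cap D^{\ge1}=0$. This gives (b), since a morphism $i_*P\to j_!N$ has zero stalks.

From now on assume (a) and (b). For $f:M\to N$ as in the definition of faithfulness, write $F(X)=\RHom(M_X,N_X)$. We will use the following observation. Suppose that $F(X)=F(X')\times_{F(E)}F(Z)$ and that $E$ and $Z$ are faithful. Then $H^{-1}F(E)=0$ and $f_Z=0$, so
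\begin{equation}\label{eq:mv}
f_{X'}=0\quad\Longrightarrow\quad f_X=0 .
\end{equation}

(Test rings are faithful) This is clear in rank $0$. In rank $1$, since $j^*f=0$, the map $f$ factors through some $g:i_*i^*M\to N$. Since $i^*g=i^*f=0$, the map $g$ factors through $j_!j^*N$, so it vanishes by (b). In higher rank choose a prime $\mathfrak p$ which is neither zero nor maximal. Then (G3), \eqref{eq:mv} and induction on the rank give $f=0$.

(Schemes of finite type are faithful) Let $X$ be of finite type over $B$. We use induction on $\dim X$. By (G3) and \eqref{eq:mv} we may assume that $X$ is integral, and it is enough to show that $f$ vanishes on some modification of $X$.

Fix an algebraic closure $K$ of the function field of $X$. Consider the cofiltered system of alterations $X'\to X$ with function field inside $K$. Its limit is the Riemann--Zariski space $\mathfrak X$, whose local rings are valuation rings of $K$, hence test rings. Each $X'$ is Noetherian of dimension $\le\dim X$, so the Zariski descent spectral sequences for the $F(X')$ are uniformly bounded. Their colimit is a convergent spectral sequence
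\[
H^s(\mathfrak X,\mathcal H^t)\Rightarrow\colim_{X'}H^{s+t}F(X'),\qquad 0\le s\le\dim X .
\]
By (G1), the stalk of $\mathcal H^t$ at a point with local ring $V$ is $H^tF(V)$. By the previous step, $\mathcal H^t=0$ for $t<0$ and $f$ defines the zero section of $\mathcal H^0$. Hence $f$ vanishes on some alteration $X'$. By flattening, there is a normal modification $X_1\to X$ over which the strict transform of $X'$ is finite. By (G4), $f$ vanishes on $X_1$.

(Orthogonality) Write $S=\lim S_\alpha$ as in \ref{para:adm}. An object $M\in D^{\le0}(S)$ comes from some $M_\alpha\in D_{S_\alpha}$. By (a), the set of points of $S_\alpha$ where the stalk of $M_\alpha$ lies in $D^{\le0}$ is ind-constructible. It contains the image of $S$, hence the image of some $S_\beta$ \cite[8.3.4]{EGA}. So $M$ comes from $D^{\le0}(S_\beta)$. The same holds for $D^{\ge0}$. By (G1) and the previous step, $\Hom(D^{\le0}(S),D^{\ge1}(S))=0$.

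(Decomposition) By (G1) we may assume that $S$ is reduced and of finite type over $B$. We use Noetherian induction. Let $M\in D_S$ and let $\eta$ be a generic point. The decomposition of $M_{\bar\eta}$ is defined over a finite extension $\pi:\eta'\to\eta$. Applying $\pi_*$ gives a decomposition of $\pi_*\pi^*M_\eta$, so $M_\eta$ has one by (G4) and \ref{lem:dec}(i). By (G1) and (a) it extends to a decomposition of $j^*M$, for some open neighbourhood $j:U\to S$ of $\eta$.

Let $i$ be the closed complement. By induction $i^*M$ has a decomposition. The composite
\[
i_*(i^*M)^-\to i_*i^*M\to j_!j^*M[1]\to j_!(j^*M)^+[1]
\]
goes from $D^{\le0}(S)$ to $D^{\ge0}(S)$. Its stalks vanish, since its source and target have disjoint supports. As $S$ is faithful, the composite is zero, and \ref{lem:dec}(ii) gives a decomposition of $M$.

Invariance under the appropriate shifts is clear, so the proof is complete.
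\end{proof}

\section{Review of motivic sheaves}\label{sec:motives}

\begin{para}\label{para:facts}
Let $DA(S)$ be the category of Beilinson motives, that is, of modules over the rational motivic cohomology spectrum in $SH(S)$. For $S$ Noetherian of finite dimension it is equivalent to $DA^{\text{\'et}}(S,\Q)$ \cite[\S16.2]{CD19}. It is compactly generated, and $DA_c(S)$ denotes its compact objects. For a variety $g:X\to\Spec k$ put $h(X)=g_*\one$. We use the following facts.
\begin{enumerate}
\item The functors $f^*,f_*,f_!$ satisfy localization, smooth and proper base change and the projection formula. The functor $f_*$ commutes with colimits, and $DA_c$ satisfies (G1). See \cite{Ay07,CD19}, and \cite[App.~C]{Ho}, \cite{Kh} for non-Noetherian schemes.
\item $DA$ satisfies Zariski descent, descent for abstract blow-ups, and Milnor excision. In particular (G3) holds \cite{EHIK}.
\item If $\pi$ is a finite surjection onto an excellent normal scheme, then $M\to\pi_*\pi^*M$ is split injective. Absolute purity holds \cite[\S\S3.3, 14.3, 14.4]{CD19}.
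\item Over a field $k$ the compact objects are the dualizable ones. If $k$ is perfect, they are generated by the $h(X)(m)$ with $X$ smooth and projective. The summands of sums of objects $h(X)(m)[2m]$ form the category of Chow motives, and $\Hom(M,N[i])=0$ for Chow motives $M,N$ and $i>0$ \cite{CD19}.
\item On schemes of finite type over $\Z[1/\ell]$, or over a field of characteristic $\ne\ell$, the functors $f^*$ and $f_*$ preserve $DA_c$. There is a symmetric monoidal realization $R_\ell:DA_c(X)\to D^b_c(X,\Q_\ell)$ commuting with them and with change of base field \cite{Ay14,CD16}.
\end{enumerate}
For a field extension $K/k$, the functor $DA_c(k)\to DA_c(K)$ is faithful. Indeed, a morphism which dies over $K$ dies over a finitely generated $k$-algebra, hence over a finite extension of $k$, and (3) applies.
\end{para}

\begin{definition}
For $n\in\N$, let $DA^n_c(S)$ be the thick subcategory of $DA_c(S)$ generated by the $g_*\one$, where $g:X\to S$ is proper and finitely presented with fibres of dimension $\le n$. Put $DA^\infty_c(S)=DA_c(S)$. Let $DA^n(S)$ be the localizing subcategory generated by $DA_c^n(S)$.
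\end{definition}

Over a perfect field, alterations \cite{dJ96} show that for finite $n$ the category $DA^n_c(k)$ is generated by the $h(X)$ with $X$ smooth projective of dimension $\le n$.

\begin{lemma}\label{lem:formalism}
If $g:X\to S$ is separated and finitely presented with fibres of dimension $\le n$, then $g_!\one\in DA^n_c(S)$. The categories $D_S=DA^n_c(S)$ satisfy \textup{(G1)--(G4)}.
\end{lemma}
\begin{proof}
Assume $n<\infty$. By Mayer--Vietoris we may assume that $X$ is quasi-finite over $\mathbb A^n_S$ \cite[Tag 00QE]{St}. By Zariski's main theorem, $X$ is open in a finite, finitely presented $\mathbb P^n_S$-scheme $\bar X$. Both $\bar X$ and a finitely presented complement of $X$ give generators of $DA^n_c(S)$, so the first claim follows by localization.

Consequently $j_!$, $i_*$ and finite direct images preserve $DA^n_c$. The generators descend along limits. The remaining assertions, and the case $n=\infty$, follow from \ref{para:facts}.
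\end{proof}

\begin{para}
For each characteristic $p\ge0$ fix a prime $\ell(p)\ne p$. For a field $k$ of characteristic $p$, let $\omega=\omega_k:DA_c(k)\to D^b(\Q_{\ell(p)})$ be the geometric stalk of $R_{\ell(p)}$. For $M\in DA_c(S)$ and $x\in S$, put $b^i(M,x)=\dim H^i\omega(M_x)$. These numbers are compatible with pullback. In characteristic $0$ they do not depend on the prime, by comparison with the Betti realization.
\end{para}

\begin{lemma}\label{lem:betti}
The function $x\mapsto(b^i(M,x))_{i\in\Z}$ is constructible on $S$.
\end{lemma}
\begin{proof}
By continuity and Noetherian induction, it suffices to show that it is generically constant when $S$ is integral and of finite type over $\Z$. After shrinking $S$, the motive $M$ is dualizable. Let $x$ have characteristic $p$ and put $\ell=\ell(p)$. Then $R_\ell M$ has lisse cohomology sheaves on the connected scheme $S[1/\ell]$, which contains $x$ and the generic point $\eta$. As $\eta$ has characteristic $p$ or $0$, we get $b^i(M,x)=b^i(M,\eta)$.
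\end{proof}

\begin{definition}\label{def:MT}
Let $D_n^{\le0}(S)$, resp.\ $D_n^{\ge0}(S)$, consist of the $M\in DA^n_c(S)$ such that $b^i(M,x)=0$ for all $x$ and all $i>0$, resp.\ $i<0$. Let $t^n_{MM}(S)$ be the $t$-structure on $DA^n(S)$ whose negative part is generated by $D^{\le0}_n(S)$. We say that $\MT_n(S)$ holds if $(D^{\le0}_n(S),D^{\ge0}_n(S))$ is a $t$-structure on $DA^n_c(S)$.
\end{definition}

This agrees with the formulation in the introduction. If the pair is a $t$-structure, then $D_n^{\ge1}(S)$ is orthogonal to the generators of $t^n_{MM}(S)$. So $t^n_{MM}(S)$ restricts to this pair, and the stalk functors are $t$-exact and jointly conservative. Conversely, a conservative family of $t$-exact functors detects both halves of a $t$-structure.

\section{Applications}\label{sec:applications}
\numberwithin{theorem}{subsection}

\subsection{Nearby cycles of $n$-motives}\label{ss:psi}
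Let $V$ be a valuation ring of rank one whose fraction field $K$ is algebraically closed of finite transcendence degree. Let $k$ be its residue field. The value group $\Gamma$ is a $\Q$-vector space, of dimension $r$ say. Abhyankar's inequality gives
\begin{equation}\label{eq:abh}
\trdeg k+r\le
\begin{cases}
\trdeg K&\text{if }\operatorname{char}K=\operatorname{char}k,\\
\trdeg K+1&\text{otherwise.}
\end{cases}
\end{equation}
In this subsection $V$-schemes are separated and of finite type. For such a scheme $X$ put $\chi_X=i^*j_*:DA(X_K)\to DA(X_k)$, and write $\chi$ when $X=\Spec V$. These functors are lax symmetric monoidal and preserve colimits. In particular $\mathcal R=\chi(\one)$ is a commutative algebra in $DA(k)$.

Choose $t_1,\dots,t_r\in K^\times$ whose values form a basis of $\Gamma$. Their motivic cohomology classes give maps $\{t_a\}:\one(-1)[-1]\to\mathcal R$.

\begin{lemma}\label{lem:unit}
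The induced map $\Sym\big(\one(-1)[-1]^{\oplus r}\big)\to\mathcal R$ is an isomorphism.
\end{lemma}
\begin{proof}
Fix a nonzero non-unit $\varpi\in V$. Since $K$ is algebraically closed, the map from $\Spec V$ to the spectrum of a finitely generated subring lifts to every alteration. By \cite{dJ96,dJ97}, $V$ is therefore the filtered union of regular finitely generated subrings $A$ in which $\varpi$ vanishes along a strict normal crossings divisor.

Let $A_x$ be the localization of $A$ at the centre of $V$. Let $\mathcal R_A$ be the pullback to $k$ of the direct image of $\one$ under $\Spec A_x[1/\varpi]\to\Spec A_x$. By continuity $\mathcal R=\colim\mathcal R_A$. Let $u_1,\dots,u_s$ be equations of the branches of the divisor at $x$. They form a basis of $L_A=(A_x[1/\varpi]^\times/A_x^\times)\otimes\Q$. By absolute purity, $\mathcal R_A=\bigotimes_a(\one\oplus\one(-1)[-1])$ is the free commutative algebra on the classes $\{u_a\}$.

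Let $\rho:K^\times\otimes\Q\to k^\times\otimes\Q$ be the homomorphism which extends reduction on $V^\times$ and kills the $t_a$. For $u\in A_x[1/\varpi]^\times$, the class $\{u\}-\{\rho(u)\}$ in $\mathcal R_A$ depends only on the image of $u$ in $L_A$. Translating the generators of a free algebra by constants is an automorphism. So these classes define isomorphisms $\Sym(L_A\otimes\one(-1)[-1])\cong\mathcal R_A$, compatible up to homotopy as $A$ grows. Since $\colim L_A=\Gamma$, the lemma follows by applying $\Hom(C,-)$ for compact $C$.
\end{proof}

Let $\mathcal R\to\one$ be the augmentation which kills the $\{t_a\}$. Each $\chi_X(M)$ is an $\mathcal R$-module, and we put
\[
\Psi_X(M)=\chi_X(M)\otimes_{\mathcal R}\one,\qquad \Psi=\Psi_{\Spec V}.
\]
The functors $\Psi_X$ commute with colimits, Tate twists, proper direct images and smooth pullbacks. For $N\in DA(K)$ there are K\"unneth maps
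\[
\kappa(M,N):\Psi_X(M)\otimes\Psi(N)\to\Psi_X(M\otimes N),
\]
compatible with the same operations.

\begin{proposition}\label{prop:psi}
\begin{enumerate}[\upshape(i)]
\item $\chi(N)$ has a finite filtration whose graded pieces are finite sums of copies of $\Psi(N)(-m)[-m]$, with $0\le m\le r$.
\item $\Psi$ is symmetric monoidal and maps $DA^n_c(K)$ to $DA^n_c(k)$, for every $n\le\infty$.
\item $b^i(\Psi N)=b^i(N)$ for all $N\in DA_c(K)$ and all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \ref{lem:unit}, $\mathcal R$ is filtered by the ideals $\Sym^{\ge m}$. The $m$-th graded piece is a sum of $\binom rm$ copies of $\one(-m)[-m]$, on which $\mathcal R$ acts through the augmentation. Apply $\chi(N)\otimes_{\mathcal R}-$.

(ii) Let $E_d(X)\subset DA(X_k)$ be the thick subcategory generated by the $g_!\one_Z(-a)$, where $g:Z\to X_k$ is separated of finite type, $a\ge0$ and $\dim Z+a\le d$. These subcategories are preserved by the functors $f_!$ and by pullback along immersions and \'etale maps. Membership can be tested on a stratification. It can also be tested on an \'etale cover, since such a cover is finite over suitable regular strata and \ref{para:facts}(3) applies.

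Call $M\in DA(X_K)$ \emph{$d$-good} if $\Psi_X(M)\in E_d(X)$ and $\kappa(M,N)$ is invertible for all $N$. The $d$-good objects form a thick subcategory. The condition is \'etale local on $X$ and is preserved by proper direct images. The twist $(-1)$, and smooth pullback of relative dimension one, take $(d-1)$-good objects to $d$-good objects. We need one more property.
\begin{quote}
$(*)$ Let $q:X\to Y$ be proper and let $Z\subset X$ be a closed subscheme on which $q$ is a closed immersion. If $M$ is $d$-good on $X\smallsetminus Z$ and $q_*M$ is $d$-good, then $M$ is $d$-good.
\end{quote}
Indeed, let $s$ and $u$ be the inclusions of $Z_k$ and of its complement in $X_k$. Apply $q_*$ to the triangle $u_!u^*\Psi_XM\to\Psi_XM\to s_*s^*\Psi_XM$. The first two terms land in $E_d(Y)$, hence so does the third. Restricting it to $Z_k$ gives $s^*\Psi_XM\in E_d(Z)$, so $\Psi_XM\in E_d(X)$. The cone of $\kappa(M,N)$ is supported on $Z_k$ and is killed by $q_*$, so it is zero.

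\emph{Claim: if $\dim X_K\le d$, then $\one\in DA(X_K)$ is $d$-good.} We use induction on $d$, starting from the trivial case $X_K=\emptyset$.

Let $u:U\to X_K$ be a dense open immersion. By induction, applied to the closure of $X_K\smallsetminus U$, the object $\one$ is $d$-good if and only if $u_!\one$ is. Now let $g:X'\to X$ be proper and an alteration on generic fibres. For small $U$, with preimage $u':U'\to X'_K$, the object $u_!\one$ is a summand of $g_*u'_!\one$ by \ref{para:facts}(3). So the claim for $X'$ implies the claim for $X$.

As the claim is local, we may assume that $X$ is projective, and then that it is integral and flat over $V$. If $d=0$ we may take $X'=\Spec V$, where the claim is clear. Let $d\ge1$. Descend $X$ to a finitely generated subring of $V$, and fibre a modification of it in curves. By de Jong's theorem \cite[2.4]{dJ97}, this family becomes semistable after altering its base and total space. Pulling back to $V$, we may assume that $X$ is a nodal curve over a $V$-scheme $Y$ with $\dim Y_K\le d-1$.

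On the smooth locus of $X\to Y$ the claim follows by induction. \'Etale locally on $X$ and $Y$, a node has equation $xy=f$ with $f\in\mathcal O(Y)$ \cite[Tag 0CBY]{St}. It therefore suffices to treat the conic
\[
q:X=\{xy=fz^2\}\subset\mathbb P^2_Y\longrightarrow Y .
\]
Let $\iota:Y_0\to Y$ be the zero scheme of $f$. The map $q$ is smooth outside the section $(0:0:1)$ over $Y_0$. The conic is the disjoint union of $\{x\ne0\}\cong\mathbb A^1_Y$, the section $(0:1:0)$, and $\{x=0,\ z\neq0\}\cong\mathbb A^1_{Y_0}$. So $q_*\one$ is an iterated extension of $\one(-1)[-2]$, $\one$ and $\iota_*\one(-1)[-2]$. All three are $d$-good by induction, and $(*)$ proves the claim.

Every projective $K$-variety $Z$ has a projective model over $V$, so $h(Z)$ is $(\dim Z)$-good on $\Spec V$. These objects and their twists generate $DA(K)$, and $\Psi(\one)=\one$. Hence $\Psi$ is symmetric monoidal, and in particular it preserves dualizable objects. For finite $n$, we have $E_n(\Spec V)\subset DA^n_c(k)$ by \ref{lem:formalism} applied to the schemes $Z\times\mathbb A^a$. This proves (ii).

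(iii) We may use the prime $\ell=\ell(\operatorname{char}k)$ for both fields. Extend $\omega_K$ and $\omega_k$ to all motives by colimits. As $V$ is strictly henselian, the specialization maps between stalks of $\ell$-adic sheaves give a monoidal transformation $\omega_ki^*\to\omega_Kj^*$. It is defined on $DA_c(V)$ by continuity, and extends to $DA(V)$ by colimits. Evaluating it on $j_*N$ gives a lax monoidal transformation $\omega_k\chi(N)\to\omega_K(N)$. For $N=\one$ this is an augmentation of $\omega_k(\mathcal R)$, and we get a lax monoidal transformation
\[
\omega_k\chi(N)\otimes_{\omega_k(\mathcal R)}\Q_\ell\longrightarrow\omega_K(N).
\]
The algebra $\omega_k(\mathcal R)$ is free on $\Q_\ell^r[-1]$, and $\Hom(\Q_\ell^r[-1],\Q_\ell)=0$. So it has only one augmentation up to homotopy, and the source is $\omega_k\Psi(N)$. By (ii), both sides are symmetric monoidal in $N$. A monoidal transformation between such functors is invertible on dualizable objects.
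\end{proof}

\subsection{The $n$-motivic $t$-structure over a base}\label{ss:base}
Fix $n\in\N\cup\{\infty\}$.

\begin{lemma}\label{lem:fields}
The property $\MT_n$ passes to filtered unions of fields. If $\MT_n(K)$ holds, then $\MT_n(k)$ holds for every algebraically closed subfield $k$ of $\bar K$.
\end{lemma}
\begin{proof}
The first assertion follows from continuity. Let $\pi:\Spec L\to\Spec K$ be finite. Then $\pi^*$ and $\pi_*$ preserve $D_n^{\le0}$ and $D_n^{\ge0}$, and each $M\in DA^n_c(L)$ is a summand of $\pi^*\pi_*M$. So $\Hom(M,N)$ is a summand of $\Hom(\pi_*M,\pi_*N)$, which gives orthogonality over $L$. Decompositions exist by \ref{lem:dec}(i). Hence $\MT_n(L)$ holds, and so does $\MT_n(\bar K)$.

Orthogonality descends to $k$ because base change is faithful. For $M\in DA^n_c(k)$, continuity and \ref{lem:betti} spread the decomposition of $M_{\bar K}$ over a $k$-variety. Its restriction to a $k$-point is a decomposition of $M$.
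\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a scheme, and let $\delta\in\N\cup\{\infty\}$ be the supremum of the transcendence degrees of its residue fields.
\begin{enumerate}[\upshape(i)]
\item $\MT_n(S)$ implies $\MT_n(k(x))$ for every $x\in S$.
\item If $S$ is defined over a field, the converse holds.
\item In general $\MT_n(S)$ holds provided that $\MT_n(k)$ holds for all algebraically closed fields $k$ of finite transcendence degree $\le\delta+1$ whose characteristic occurs on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The scheme $\Spec k(x)$ is the limit of the finitely presented affine subschemes $Y\subset S$ containing $x$. By continuity and \ref{lem:betti}, a morphism $M\to N$ of $DA^n_c(k(x))$ extends to some $Y$ on which the numbers $b^i$ of both objects are constant. Extend it by zero to $S$. If $M\in D_n^{\le0}(k(x))$ and $N\in D_n^{\ge1}(k(x))$, the extended morphism vanishes, which gives orthogonality. A decomposition of the extension of any $M$ restricts to a decomposition of $M$.

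(ii), (iii) In case (ii) let $B$ be the spectrum of the prime field. By \ref{lem:fields}, $\MT_n$ holds for all algebraically closed fields over $B$ of transcendence degree $\le\delta$. In case (iii), if $S$ has no point of characteristic $0$, then $S_{\rm red}$ is a finite disjoint union of schemes over finite prime fields, and we treat each with $B=\Spec\F_p$. Otherwise let $B$ be obtained from $\Spec\Z$ by inverting the primes which do not occur on $S$.

In all cases $S$ is admissible for $(B,\delta)$, and the pairs $(D_n^{\le0}(k),D_n^{\ge0}(k))$ form a punctual family for $DA^n_c$. We apply \ref{thm:gluing}, as \ref{lem:formalism} allows. Condition (a) follows from \ref{lem:betti}.

For (b), let $V$ be a test ring of rank one, $P\in D_n^{\le0}(k)$ and $N\in D_n^{\ge0}(K)$. In $DA(V)$ we have a triangle $j_!N\to j_*N\to i_*\chi(N)$, and $\RHom(i_*P,j_*N)=0$. Hence
\[
\Hom(i_*P,j_!N)=\Hom_k(P,\chi(N)[-1]).
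\]
Put $N'=\Psi(N)[-1]$. By \ref{prop:psi}(ii) and (iii), $N'\in D^{\ge1}_n(k)$. By \ref{prop:psi}(i), it suffices to prove that
\begin{equation}\label{eq:twist}
\Hom_k(P,N'(-m)[-m])=0\qquad\text{for }0\le m\le r .
\end{equation}

The object $N'(-m)$ need not be an $n$-motive, so we remove the twist by enlarging the field. For a field $L$ and $P_1,P_2\in DA_c(L)$, the residue at $s=0$ is a map
\[
\Hom_{L(s)}(P_1,P_2)\to\Hom_L(P_1,P_2(-1)[-1]).
\]
It is surjective, because on $\Hom_{\mathbb G_{m,L}}(P_1,P_2)=\Hom_L(P_1,P_2)\oplus\Hom_L(P_1,P_2(-1)[-1])$ it is the second projection. Iterating, the group in \eqref{eq:twist} is a quotient of $\Hom_{k(s_1,\dots,s_m)}(P,N')$. The latter embeds in $\Hom_{k'}(P,N')$, where $k'$ is an algebraic closure of $k(s_1,\dots,s_m)$. By \eqref{eq:abh}, $\trdeg k'$ is finite and at most $\delta$ in case (ii), and at most $\delta+1$ in case (iii). So $\MT_n(k')$ holds, and $\Hom_{k'}(P,N')=0$.
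\end{proof}

\begin{corollary}\label{cor:one}
$\MT_0(S)$ and $\MT_1(S)$ hold for every scheme $S$. If $S$ is excellent and Noetherian of finite dimension, then $t^1_{MM}(S)$ is the $t$-structure of \cite{PL1}.
\end{corollary}
\begin{proof}
Let $k$ be algebraically closed. Then $DA^0_c(k)=D^b(\Q)$. The category $DA^1_c(k)$ is the bounded derived category of Deligne $1$-motives up to isogeny, and $\omega$ is $t$-exact and conservative on it; see \cite{Or04} and the introduction of \cite{PL1}. So \ref{thm:main}(iii) applies.

The $t$-structure of \cite{PL1} is generated by the compact objects $e_!\Sigma^\infty\mathbb M(-1)$, where $e:U\to S$ is \'etale and $\mathbb M$ is a Deligne $1$-motive over $U$. Their geometric stalks are Deligne $1$-motives, so they lie in $D_1^{\le0}(S)$. Conversely, an object in the heart of our bounded $t$-structure is a Deligne $1$-motive at each point \cite[\S3]{PL2}. By spreading out and localization, it is a finite extension of objects $\iota_!\Sigma^\infty\mathbb M(-1)$ with $\iota$ an immersion. These lie in the negative part of the $t$-structure of \cite{PL1}, by \cite[4.14]{PL1}. So the two negative parts coincide.
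\end{proof}

\subsection{Reduction to the prime field}\label{ss:prime}
For a field $k$ consider the statement
\begin{quote}
$\Inj(k)$: for every $M\in D^{\ge0}_\infty(k)$, the map $\Hom(\one,M)\to H^0\omega(M)$ is injective.
\end{quote}
It implies that $\omega$ is conservative: if $\omega(M)=0$, apply it to $M^\vee\otimes M$. It follows from $\MT_\infty(k)$, since then $\Hom(\one,M)=\Hom(\one,H^0M)$ and $\omega$ is faithful on the heart.

The direct image argument in the next proof is familiar from the study of conservativity and full faithfulness; compare \cite[\S2]{Ay17} and \cite{Ka}.

\begin{lemma}\label{lem:inj}
Let $k$ be a field with prime field $k_0$. Then $\Inj(k)$ is equivalent to $\Inj(k_0)$.
\end{lemma}
\begin{proof}
The property descends because base change is faithful. Assume $\Inj(k_0)$, and let $f:\one\to M$ be a morphism over $k$ with $M\in D^{\ge0}_\infty(k)$ and $\omega(f)=0$. By continuity, $f$ is defined over an integral $k_0$-variety $a:U\to\Spec k_0$ with function field in $k$, and we may assume that $M$ is dualizable on $U$.

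The cohomology sheaves $\mathcal H^i$ of $R_\ell M$ are lisse, so they vanish for $i<0$. The section of $\mathcal H^0$ defined by $f$ vanishes at the generic point, hence everywhere. The motive $a_*M$ is compact, and $\omega(a_*M)=R\Gamma(U_{\bar k_0},R_\ell M)$ lies in degrees $\ge0$, with $H^0=\Gamma(U_{\bar k_0},\mathcal H^0)$. Thus $f\in\Hom(\one,a_*M)$ has zero realization, and $\Inj(k_0)$ gives $f=0$.
\end{proof}

\begin{para}
Let $k$ be perfect. An \emph{affine pair} of dimension $d$ is a triple $(X,Y,Z)$, where $g:X\to\Spec k$ is smooth and projective of pure dimension $d$, the divisor $Y+Z$ is reduced with strict normal crossings, and both $X\smallsetminus Y$ and $X\smallsetminus Z$ are affine. Let $u$ and $v$ be the inclusions of these two open sets, and put
\[
h(X,Y,Z)=g_*u_*u^*v_!\one .
\]
This motive computes the cohomology of $X\smallsetminus Y$ relative to $Z\smallsetminus Y$. The following is the normal crossings case of Beilinson's basic lemma \cite{Be87}.
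\end{para}

\begin{lemma}\label{lem:pairs}
The objects $h(X,Y,Z)(m)[d]$, for $m\in\Z$, are realized in degree $0$. They are closed under tensor products and duals, and they generate $DA_c(k)$ as a thick subcategory.
\end{lemma}
\begin{proof}
The object $v_!\one$ is built from the constant motives on the closed strata of $(X,Z)$. These strata are transversal to $Y$, so by purity the formation of $u_*\one$ commutes with restriction to them. It follows that
\[
u_*u^*v_!\one\cong u_*\one\otimes v_!\one\cong v_!v^*u_*\one .
\]
Verdier duality now gives $h(X,Y,Z)^\vee\cong h(X,Z,Y)(d)[2d]$. By Artin vanishing, both $h(X,Y,Z)$ and $h(X,Z,Y)$ are realized in degrees $\le d$, hence both are realized in degree $d$. The K\"unneth formula for the product of two affine pairs gives closure under tensor products.

Let $X$ be smooth and projective of pure dimension $d$. We show by induction on $d$ that $h(X)$ lies in the thick subcategory generated. For $d=0$ take $Y=Z=\emptyset$. For $d>0$, note that $h(X)$ is a summand of $h(X_L)$ for each finite extension $L/k$. So we may assume that $X$ has smooth hyperplane sections $Y$ and $Z$ meeting transversally. Then $h(X,Y,Z)$ is an iterated extension of $h(X)$ and of shifted twists of $h(Y)$, $h(Z)$ and $h(Y\cap Z)$, and the induction hypothesis applies.
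\end{proof}

In characteristic $0$, parts (i) and (ii) of the next proposition are due to Beilinson \cite{Be12}.

\begin{proposition}\label{prop:pure}
Let $k$ be perfect and assume $\MT_\infty(k)$. For $X$ smooth and projective write $H^i(X)=H^i(h(X))$. Then:
\begin{enumerate}[\upshape(i)]
\item $h(X)\cong\bigoplus_iH^i(X)[-i]$.
\item Homological and numerical equivalence agree on $X$.
\item $\MT_n(k)$ holds for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By the hard Lefschetz theorem \cite{De80} and conservativity, the Lefschetz maps between the $H^i(X)$ are isomorphisms. Deligne's criterion \cite{De94} gives the splitting.

(ii) Let $z:\one\to h(X)(m)[2m]$ be a cycle with nonzero class. Its component $\alpha:\one\to H=H^{2m}(X)(m)$ has $\omega(\alpha)\ne0$. Put $a=\dim\omega(H)$. Exterior product with $\alpha$ gives a sequence
\[
0\to\one\to H\to\Lambda^2H\to\dots\to\Lambda^aH\to0
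\]
in the heart, which is exact because its realization is. Break it into short exact sequences $0\to C_i\to\Lambda^iH\to C_{i+1}\to0$, with $C_1=\one$ and $C_{a+1}=0$. The $\Lambda^iH$ are Chow motives, so $\Hom(\Lambda^iH,\one[s])=0$ for $s>0$. By descending induction on $i$, $\Hom(C_i,\one[s])=0$ for $s>0$. Hence $0\to\one\to H\to C_2\to0$ splits. A retraction of $\alpha$ gives a cycle whose intersection number with $z$ is $1$.

(iii) By faithfulness of $\omega$ on the heart and the theory of weights, $\Hom(H^i(X),H^{i'}(X'))=0$ for $i\ne i'$. By faithfulness and (ii), $\operatorname{End}(H^i(X)\oplus H^i(X'))$ is a corner of the algebra of numerical correspondences on $X\sqcup X'$. It is therefore finite-dimensional and semisimple \cite{Ja}. So each $H^i(X)$ is a finite sum of indecomposable objects, and every nonzero map between such indecomposables is invertible.

Let $\mathcal A_n$ be the closure under extensions of the indecomposables obtained with $\dim X\le n$. By \cite[1.2]{Ri}, it is closed under kernels and cokernels in the heart. The motives whose cohomology objects lie in $\mathcal A_n$ therefore form a thick subcategory, stable under truncation. By (i), this subcategory is $DA^n_c(k)$.
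\end{proof}

\begin{theorem}\label{thm:prime}
Let $k_0$ be a prime field. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\MT_\infty(k)$ holds for some extension $k$ of $k_0$.
\item $\Inj(k_0)$ holds.
\item The functor $\omega$ is conservative on $DA_c(k_0)$, and for every affine pair $(X,Y,Z)$ of dimension $d$ over $k_0$ the map from motivic to geometric $\ell$-adic cohomology
\[
H^i_{\mathcal M}(X\smallsetminus Y,Z\smallsetminus Y;\Q(m))\to H^i\big((X\smallsetminus Y)_{\bar k_0},(Z\smallsetminus Y)_{\bar k_0};\Q_\ell(m)\big)
\]
is injective for all $i\le d$ and $m\in\Z$.
\item $\MT_n(S)$ holds for every $n\le\infty$ and every $k_0$-scheme $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $k$ be perfect, and write $\mathrm{(iii)}_k$ for condition (iii) over $k$. By \ref{lem:pairs}, $\Inj(k)$ implies $\mathrm{(iii)}_k$. By \ref{lem:pairs} and \ref{thm:tensor}, $\mathrm{(iii)}_k$ implies $\MT_\infty(k)$. Taking $k=k_0$ gives (ii)$\Rightarrow$(iii)$\Rightarrow$(i).

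Condition (i) implies $\Inj(k)$, hence (ii) by \ref{lem:inj}. If (ii) holds, then every algebraically closed extension $k$ satisfies $\Inj(k)$ by \ref{lem:inj}. It therefore satisfies $\MT_\infty(k)$, and $\MT_n(k)$ by \ref{prop:pure}. Now \ref{thm:main}(iii) gives (iv). Finally, (iv) trivially implies (i).
\end{proof}

\begin{corollary}\label{cor:all}
For any scheme $S$ the following are equivalent: $\MT_\infty(S)$; $\MT_\infty(k(x))$ for all $x\in S$; $\Inj(k_0)$ for the prime field $k_0$ of every point of $S$; $\MT_n(S)$ for all $n\le\infty$.
\end{corollary}
\begin{proof}
The first condition implies the second by \ref{thm:main}(i), and the second implies the third by \ref{thm:prime}. The third implies the fourth by \ref{thm:prime} and \ref{thm:main}(iii). The fourth contains the first.
\end{proof}

\begin{corollary}\label{cor:charp}
$\MT_\infty(S)$ holds for all $\F_p$-schemes $S$ if and only if every smooth projective variety $X$ over $\F_p$ satisfies the following two conditions:
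\begin{itemize}
\item \textup{(Parshin)} $H^s_{\mathcal M}(X,\Q(m))=0$ for $s\ne2m$;
\item \textup{(Beilinson)} rational and numerical equivalence agree on $X$, with rational coefficients.
\end{itemize}
\end{corollary}
\begin{proof}
Assume the two conditions. Chow motives over $\F_p$ then form a semisimple abelian category \cite{Ja}, with no morphisms in nonzero degrees. So every compact motive is a finite sum $M=\bigoplus_iM_i[i]$ with the $M_i$ Chow motives. The group $\Hom(\one,M)=\Hom(\one,M_0)$ injects into $H^0\omega(M_0)$, because homologically trivial cycles are numerically trivial. Thus $\Inj(\F_p)$ holds, and \ref{thm:prime} applies.

For the converse we use the Frobenius argument of \cite{Ge}. By \ref{prop:pure}(i), the filtration of $H^s_{\mathcal M}(X,\Q(m))$ induced by truncation has graded pieces $\Hom(\one,H^i(X)(m)[s-i])$. The Frobenius endomorphism of $X$ preserves this filtration and acts on $H^s_{\mathcal M}(X,\Q(m))$ by $p^m$. Its characteristic polynomial on $\omega H^i(X)$ has integer coefficients, and it annihilates $H^i(X)$ by faithfulness. By the Weil conjectures, $p^m$ is not a root unless $i=2m$. Hence
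\[
H^s_{\mathcal M}(X,\Q(m))=\Hom(\one,H^{2m}(X)(m)[s-2m]).
\]
This vanishes for $s<2m$ by the $t$-structure, and for $s>2m$ by \ref{para:facts}(4). For $s=2m$ it injects into cohomology, so rational and homological equivalence agree. We conclude by \ref{prop:pure}(ii).
\end{proof}

\end{document}
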